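\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nm}[1]{[\![#1]\!]}

\title{Non-existence of stationary inhomogeneous Navier--Stokes flows with a prescribed density distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the stationary Navier--Stokes equations for an incompressible fluid of variable density can be solved when the distribution of the density is prescribed. We prove that in three dimensions the answer is negative, even for no-slip boundary values, arbitrarily small smooth forces and arbitrarily small density contrasts. We also give a counterexample for the time-periodic problem in the plane.
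\end{abstract}

\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{NS}
\begin{aligned}
&\dv(\rho u\otimes u)-\Delta u+\nabla p=\rho f+g &&\text{in }\Omega,\\
&\dv u=0,\qquad \dv(\rho u)=0 &&\text{in }\Omega,\\
&u=0 &&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
for the density $\rho\ge0$, the velocity $u$ and the pressure $p$ of a fluid in a smooth bounded domain $\Omega\subset\R^3$. It describes steady flows of stratified fluids, and of immiscible fluids without surface tension. The viscosity is constant and has been scaled to one. The given fields $f$ and $g$ are forces per unit mass and per unit volume. We are mainly interested in the standard case $g=0$.

The evolution problem has global weak solutions for every bounded initial density, see \cite[Chapter 2]{Lions}. Along these solutions the \emph{distribution} of the density, that is the probability measure
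\begin{equation}\label{distribution}
m(B)=\frac{|\{x\in\Omega:\rho(x)\in B\}|}{|\Omega|},\qquad B\subset[0,\infty)\ \text{Borel},
\end{equation}
does not change. It records how much of each fluid the container holds. The natural stationary problem is therefore to solve \eqref{NS} for a given $m$. If $m$ is a Dirac measure, this is the classical problem solved by Leray. For non-constant densities the stationary problem is among the open questions discussed by Lions in \cite[Section 2.2]{Lions}.

Our aim is to show that this problem is in general not solvable. We take for $\Omega$ a ball with a tunnel knotted as a figure-eight knot. We construct $f_0\in C_c^\infty(\Omega;\R^3)$ such that, for $f=\varepsilon f_0$ with $\varepsilon>0$ small and $g=0$, \emph{every weak solution whose density is close to $1$ has constant density}. For instance, two fluids of slightly different densities have no stationary state, whatever their proportions. No regularity of $\rho$ or of the interfaces is assumed, and the conclusion survives small perturbations of the force that vanish quadratically at the boundary. The topology of $\Omega$ is essential to the proof, and we make no claim for a ball.

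The existence results known to us concern the plane or symmetric situations. Frolov \cite{Frolov} solved the planar problem by writing the density as a given function of the stream function. This approach was extended to discontinuous densities by Santos \cite{Santos} and to variable viscosities by He and Liao \cite{HeLiao}. We know of no earlier result that decides the three-dimensional problem without symmetry.

Our obstruction is that $\rho$ is a first integral of $u$, so that it is constant if $u$ is ergodic. A smooth ergodic field with no-slip boundary values on the exterior of the figure-eight knot was constructed by MacKay \cite{MacKay}, who also raised the question of its robustness. Our reference field is his. A single ergodic field is not enough, however, since $u$ depends on the unknown density. We have to show that \emph{all} velocity fields produced by the admissible densities are ergodic. Anosov's theorem \cite{Anosov} does not apply, because the flow degenerates at the wall. Moreover, hyperbolicity near the wall depends on third derivatives of $u$, whereas a measurable density only gives $u\in W^{2,q}$. We deal with the first difficulty by collapsing the wall to a curve, and with the second by choosing a force which vanishes near the wall.

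The plan of the paper is the following. Section 2 introduces the domain, the reference field and a norm adapted to the boundary. Section 3 states the results in the order in which they are needed, leading to Theorem \ref{main} and to a time-periodic counterpart. Their proofs are given in Section 4. Two estimates for the Stokes system are proved in the Appendix.

\section{Preliminaries}
Throughout, $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$.

\subsection{Weak solutions}
A weak solution of \eqref{NS} is a pair $\rho\in L^\infty(\Omega)$, $u\in H^1_0(\Omega;\R^3)$ with $\rho\geq0$ which satisfies the equations in the sense of distributions for some $p$. We call a divergence-free field $u\in C^1(\overline\Omega;\R^3)$ with $u|_{\partial\Omega}=0$ \emph{ergodic} if every $\rho\in L^\infty(\Omega)$ with $\dv(\rho u)=0$ is constant. This property is not affected if $u$ is multiplied by a positive number.

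\subsection{The domain and the reference field}
Let $\T^2=\R^2/\Z^2$ and
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
This matrix has orthogonal eigenvectors, with eigenvalues $\lambda=(3+\sqrt5)/2$ and $1/\lambda$. We write $r(y)$ for the distance from $y\in\T^2$ to $0$, and also for the distance from $y\in\R^2$ to $\Z^2$.

Let $\Sigma$ be the compact surface obtained from $\T^2$ by replacing the point $0$ with its circle of directions. Polar coordinates $(r,\theta)$, $0\le r\le\frac14$, are smooth coordinates near $\partial\Sigma=\{r=0\}$, and $A$ induces a diffeomorphism of $\Sigma$. The compact manifold
\begin{equation}\label{quotient}
(\Sigma\times\R)/\!\sim\,,\qquad (y,t+1)\sim(Ay,t),
\end{equation}
is diffeomorphic to the complement in $S^3$ of an open tube around the figure-eight knot, see \cite[Chapter 5]{BZ}. Stereographic projection from a point of the tube maps it onto the closure of a smooth bounded domain in $\R^3$.

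From now on, except in Theorem \ref{periodic}, $\Omega\subset\R^3$ is any smooth bounded domain whose closure is diffeomorphic to \eqref{quotient}. We fix a diffeomorphism and lift functions and vector fields to $\Sigma\times\R$. Note that here $t$ is a space coordinate. Near the boundary the Euclidean volume form is $dx=J\,dr\wedge d\theta\wedge dt$, where $J$ is smooth and, after a choice of orientation, positive. The \emph{components} $(a,b,c)$ of a vector field $v$ are defined there by
\[
Jv=a\,\partial_t+b\,\partial_r+c\,\partial_\theta .
\]
The condition $\dv v=0$ then reads
\begin{equation}\label{div}
a_t+b_r+c_\theta=0.
\end{equation}

Since $\det A=1$, the closed form $dy_1\wedge dy_2=r\,dr\wedge d\theta$ descends to a smooth form on $\overline\Omega$. Following \cite{MacKay}, we define the reference field $u_*$ by
\[
\iota_{u_*}dx=dy_1\wedge dy_2 .
\]
It is smooth on $\overline\Omega$ and divergence-free. In $\Omega$ it is a positive multiple of $\partial_t$. Its components are $(r,0,0)$, so it vanishes on $\partial\Omega$.

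\subsection{A norm adapted to the boundary}
Let $v\in C^1(\overline\Omega;\R^3)$ be divergence-free with $v|_{\partial\Omega}=0$. At a point $x=(r,\theta,t)$ with $0<r\le\frac14$ and $0\le t\le1$ we put
\[
W(v;x)=\frac{|a_\theta|+|c_\theta|+|b_r|}{r}+\frac{|b|+|b_\theta|}{r^2},
\]
and we define
\[
\nm{v}=\|v\|_{C^1(\overline\Omega)}+\sup_x W(v;x).
\]
Let $\ell_x=\{(r',\theta,t):0\le r'\le r\}$ be the segment which joins $x$ to the boundary, and let $\nabla'=(\partial_\theta,\partial_t)$.

\begin{lemma}\label{segment}
If in addition $v$ is of class $C^3$ near $\ell_x$, up to the boundary, then
\[
W(v;x)\le C\sup_{\ell_x}\sum_{k=1}^2\big|\partial_r\nabla'^k(a,c)\big| .
\]
\end{lemma}

\begin{proof}
Denote the supremum by $Q$. The functions $\nabla'^k(a,c)$ vanish at $r=0$, so they are bounded by $Qr$ on $\ell_x$. By \eqref{div}, $|b_r|+|b_{r\theta}|\le CQr$ there. Since $b$ and $b_\theta$ vanish at $r=0$, we obtain $|b|+|b_\theta|\le CQr^2$.
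\end{proof}

\subsection{The Stokes system}
We write $v=\St F$ for the velocity field which solves
\[
-\Delta v+\nabla p=F,\qquad \dv v=0\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega .
\]
We use the classical estimates in \cite[Chapter IV]{Galdi}. The first is Cattabriga's estimate. For $1<q<\infty$ and all $v\in W^{2,q}\cap W^{1,q}_0$, $p\in W^{1,q}$,
\begin{equation}\label{Cattabriga}
\|v\|_{W^{2,q}}+\|\nabla p\|_q\le C\big(\|-\Delta v+\nabla p\|_q+\|\dv v\|_{W^{1,q}}\big),
\end{equation}
and $\St$ maps $L^q$ into $W^{2,q}$. The others are the local estimates at the boundary. Let $x_0\in\partial\Omega$ and $\Omega_R=\Omega\cap B_R(x_0)$, where $R\le R_*(\Omega)$. Then $v=\St F$ satisfies
\begin{align}
\sup_{\Omega_R}|\nabla v|&\le C\big(R^{-3/2}\|\nabla v\|_2+R^{1/2}\|F\|_6\big),\label{local1}\\
\|v\|_{C^3(\overline{\Omega_R})}&\le CR^{-7/2}\|\nabla v\|_2\qquad\text{if $F=0$ in $\Omega_{2R}$}.\label{local2}
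\end{align}

\section{Stationary solutions: Results}
We begin with maps of the torus which are close to $A$ in the Lipschitz sense and which may fail to be differentiable at one point.

\begin{proposition}\label{maps}
There is an absolute constant $\eta>0$ with the following property. Let $P$ be a homeomorphism of $\T^2$ with $P(0)=0$. Suppose that
\begin{enumerate}
\item[(i)] $P$ has a lift to $\R^2$ such that $P-A$ is periodic with Lipschitz constant at most $\eta$;
\item[(ii)] $P$ is of class $C^1$ away from $0$ and, for some $K<\infty$,
\[
|DP(x)-DP(y)|\le K\min\{r(x),r(y)\}^{-6}\,|x-y|^{1/2};
\]
\item[(iii)] $P$ preserves a measure $\mu$ whose density lies between two positive constants.
\end{enumerate}
Then $P$ is ergodic with respect to $\mu$.
\end{proposition}

Applied to the return map of a flow in $\Omega$, this shows that the ergodicity of $u_*$ is stable.

\begin{proposition}[Stable ergodicity]\label{stable}
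There is $\eta_0>0$ such that $u_*+v$ is ergodic whenever $v\in C^{1,1/2}(\overline\Omega;\R^3)$ is divergence-free, vanishes on $\partial\Omega$ and satisfies $\nm v\le\eta_0$.
\end{proposition}

By Lemma \ref{segment}, this covers all such $v$ which are small in $C^3(\overline\Omega)$. The perturbations caused by a measurable density are not that regular. They are nevertheless small in the norm $\nm\cdot$ if the force vanishes fast enough at the wall.

\begin{proposition}\label{force}
There are $f_0\in C_c^\infty(\Omega;\R^3)$ and $\kappa_0>0$ such that $\St(f_0+G)$ is ergodic for every measurable $G$ with $\|d^{-2}G\|_6\le\kappa_0$.
\end{proposition}

The convective term satisfies such a weighted bound because of the no-slip condition. This leads to our main result.

\begin{theorem}\label{main}
For every $M\ge1$ there is $\kappa>0$ with the following property. Let $0<\varepsilon\le\kappa$, let $h$ be a measurable field with $|h|\le\kappa d^2$, and let $(\rho,u)$ be a weak solution of \eqref{NS} with $0\le\rho\le M$. Suppose that either
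\begin{enumerate}
\item[(a)] $f=\varepsilon(f_0+h)$, $g=0$ and $\|\rho-1\|_1\le\kappa$, or
\item[(b)] $f=0$ and $g=\varepsilon(f_0+h)$.
\end{enumerate}
Then $u$ is ergodic and $\rho$ is constant.
\end{theorem}

Since $\|\rho-1\|_1=|\Omega|\int|s-1|\,dm(s)$, case (a) immediately answers the question of the Introduction.

\begin{corollary}\label{nonexistence}
Let $f=\varepsilon f_0$ with $0<\varepsilon\le\kappa$, and let $g=0$. Let $m$ be a probability measure on $[0,M]$ which is not a Dirac measure and satisfies $|\Omega|\int|s-1|\,dm(s)\le\kappa$. Then \eqref{NS} has no weak solution whose density has the distribution $m$.
\end{corollary}

The corollary applies to two fluids with nearby densities, to continuous stratifications of small amplitude, and to a small volume of fluid of any density $s\neq1$ in $[0,M]$, vacuum included, added to a fluid of density one.

In the plane, a stationary field has its stream function as a first integral, so this obstruction cannot occur. It reappears for time-periodic flows. Consider
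\begin{equation}\label{NSt}
\partial_t(\rho u)+\dv(\rho u\otimes u)-\Delta u+\nabla p=\rho f+g,\qquad
\partial_t\rho+\dv(\rho u)=0,\qquad\dv u=0,
\end{equation}
where now $t\in\R/T\Z$ is time. A $T$-periodic weak solution is a distributional solution with $0\le\rho\in L^\infty$ and $u\in L^2(\R/T\Z;H^1_0)$ which satisfies the energy inequality
\begin{equation}\label{energy}
\int_0^T\!\!\int_\Omega|\nabla u|^2\le\int_0^T\!\!\int_\Omega(\rho f+g)\cdot u .
\end{equation}
The next result is much simpler than Theorem \ref{main}, because it uses both forces. It needs no restriction on the distribution other than an upper bound for the density.

\begin{theorem}\label{periodic}
Let $\Omega$ be the unit disc in $\R^2$ and let $M\ge1$. For every sufficiently large $T$ there are smooth $T$-periodic fields $f$ and $g$ such that every $T$-periodic weak solution of \eqref{NSt} with $0\le\rho\le M$ has constant density.
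\end{theorem}

\section{Stationary solutions: Proofs}

\noindent{\bf Proof of Proposition \ref{maps}.}
We use Hopf's argument. Orbits which approach the singular point quickly are discarded, as in \cite{KS}, and density points are enlarged at suitable return times, as in \cite{ABV}. Since $P$ is not of class $C^2$ away from $0$, we give the details.

We work with the lift of $P$, in orthonormal coordinates $(\xi_1,\xi_2)$ in which $A=\operatorname{diag}(\lambda,1/\lambda)$. Put $\lambda_\pm=\lambda\pm2\eta$ and $\sigma=2^{-1/24}$. We choose $\eta\le\frac1{100}$ so small that
\begin{equation}\label{eta}
\sigma\lambda_+/\lambda_-<1 .
\end{equation}
Note that $\lambda_-\ge2$ and $1/\lambda+2\eta\le\frac12$. Let $\mathcal C=\{|\xi_2|\le|\xi_1|\}$. If $0\neq x-y\in\mathcal C$, then (i) gives
\begin{equation}\label{cone}
\lambda_-\le\frac{(Px-Py)_1}{(x-y)_1}\le\lambda_+,\qquad |(Px-Py)_2|\le\tfrac12|(Px-Py)_1| .
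\end{equation}
By a \emph{curve} we mean the graph of a $\frac12$-Lipschitz function over an interval of the $\xi_1$-axis. Curves are ordered by $\xi_1$. The measure or length $|\cdot|$ of a subset of a curve is that of its projection to this axis. By \eqref{cone}, $P$ maps curves to curves, preserves their order, and multiplies measures by factors in $[\lambda_-,\lambda_+]$.

\smallskip
\textit{Step i) Distortion.}
Let $z\notin\Z^2$ and $z_j=P^jz$, and let $\Lambda_n(z)$ be the first component of $DP^n(z)(1,0)^T$. Let $B_j$ be a disc of radius $R_j$ centred at $z_j$, and let $e_j$ be the Lipschitz constant of $P-DP(z_j)$ on $B_j$. By (i) and (ii),
\begin{equation}\label{ej}
e_j\le2\eta,\qquad\text{and}\qquad e_j\le CK\,r(z_j)^{-6}R_j^{1/2}\quad\text{if }R_j\le\tfrac12r(z_j).
\end{equation}
Suppose that $0\ne x-y\in\mathcal C$ and that $P^jx,P^jy\in B_j$ for $0\le j<n$. We claim that
\begin{equation}\label{distortion}
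\left|\log\frac{(P^nx-P^ny)_1}{\Lambda_n(z)\,(x-y)_1}\right|\le C\Big(1+\sum_{j<n}e_j\Big).
\end{equation}
Indeed, let $s_j,s_j'\in[-1,1]$ be the slopes of $P^jx-P^jy$ and of $DP^j(z)(1,0)^T$. A matrix within $\eta$ of $A$ contracts slopes in $[-1,1]$ by a factor of at most $\frac12$. Hence
\[
|s_{j+1}-s'_{j+1}|\le\tfrac12|s_j-s'_j|+Ce_j .
\]
In the $j$-th step, the logarithms of the factors by which the first components of the two vectors grow differ by at most $C(|s_j-s_j'|+e_j)$. Summation gives \eqref{distortion}.

We shall use this when, for $k=j$ or for $k=n-j$, we have $r(z_j)\ge\delta\sigma^k$ and $R_j=L2^{-k}$. Since $\sigma^{-6}2^{-1/2}=2^{-1/4}$, it follows from \eqref{ej} that the right-hand side of \eqref{distortion} is then bounded in terms of $K$, $\delta$ and $L$ alone.

\smallskip
\textit{Step ii) Invariant sets almost fill curves.}
Let $E$ be a periodic Borel set of positive measure with $P(E)=E$. We show that for every $L>0$ there are curves $\gamma$ of length $L$ with $|\gamma\setminus E|$ arbitrarily small. Let
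\[
H_\delta=\{x: r(P^{-k}x)\ge\delta\sigma^k\text{ for all }k\ge0\}.
\]
By (iii), the complement of $H_\delta$ in $\T^2$ has measure at most $C\delta^2\sum_k\sigma^{2k}$. We fix $\delta$ such that $E\cap H_\delta$ has positive measure. By the theorems of Poincar\'e, Fubini and Lebesgue, there is a point $z$ which returns to $H_\delta$ infinitely often and is a density point of $E$ on the horizontal line $\ell$ through $z$.

For a return time $n$, let $\gamma_n\subset P^n\ell$ be the curve of length $L$ centred at $P^nz$, and let $I_n=P^{-n}\gamma_n\subset\ell$. For $0\le k\le n$, the curve $P^{-k}\gamma_n$ lies within distance $L2^{-k}$ of $z_{n-k}$, and $r(z_{n-k})\ge\delta\sigma^k$. Step i) applies to all pairs of points of $I_n$ and gives
\[
\frac{|\gamma_n\setminus E|}{L}\le C(K,\delta,L)\,\frac{|I_n\setminus E|}{|I_n|}.
\]
The intervals $I_n$ contain $z$ and shrink to it, so the right-hand side tends to zero.

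\smallskip
\textit{Step iii) Matching two curves.}
Let $\gamma$ and $\gamma'$ be curves of lengths $1$ and $20$ whose centres are at distance at most $1$. Fix $x\in\gamma$. Consider the points $y\in\gamma'$ such that $P^ny-P^nx$ lies in the interior of the right half of $\mathcal C$ for some $n\geq0$, and those for which the same holds with the left half. These two sets are open in $\gamma'$, they are disjoint by \eqref{cone}, and each contains an endpoint of $\gamma'$. Hence some point $\pi(x)\in\gamma'$ belongs to neither.

For all $n$, the first component of $P^n\pi(x)-P^nx$ is then bounded in modulus by the second. The second therefore contracts in each step by the factor $1/\lambda+2\eta\le\frac12$. Thus
\begin{equation}\label{shadow}
|P^n\pi(x)-P^nx|\le C_12^{-n}\qquad\text{for all }n\ge0,
\end{equation}
with an absolute constant $C_1$. By \eqref{cone} and \eqref{shadow}, the point $\pi(x)$ is unique and $\pi:\gamma\to\gamma'$ is strictly increasing.

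Next let
\[
\Gamma=\{z\in\gamma: r(P^nz)\ge\delta_0\sigma^n\text{ for all }n\ge0\},\qquad 0<\delta_0\le1 .
\]
The curve $P^n\gamma$ meets at most $C\lambda_+^n$ of the discs of radius $\delta_0\sigma^n$ centred at lattice points, and it meets each in a set of measure at most $2\delta_0\sigma^n$. By \eqref{eta} we can therefore fix $\delta_0$, independently of $\gamma$, such that
\begin{equation}\label{good}
|\gamma\setminus\Gamma|\le C\delta_0\sum_{n\ge0}(\sigma\lambda_+/\lambda_-)^n\le\tfrac12 .
\end{equation}
We claim that there is $c_0>0$, depending only on $K$, such that
\begin{equation}\label{holonomy}
|O|\ge c_0|S|\qquad\text{whenever $S\subset\Gamma$ is Borel, $O\subset\gamma'$ is open and $\pi(S)\subset O$.}
\end{equation}

Let $z\in S$ be an interior point of $\gamma$. For large $n$, let $I_n\subset\gamma$ be the closed curve such that $P^nI_n$ is centred at $P^nz$ and has length $4C_12^{-n}$. Let $I_n'\subset\gamma'$ be the closed curve bounded by the images under $\pi$ of the endpoints of $I_n$. By \eqref{shadow},
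\[
2C_12^{-n}\le|P^nI_n'|\le6C_12^{-n}.
\]
For $j\le n$, the $j$-th iterates of the four endpoints lie within distance $C2^{-j}$ of $z_j$, and $r(z_j)\ge\delta_0\sigma^j$. Applying Step i) to both pairs of endpoints, we obtain $|I_n'|\ge c|I_n|$ with $c=c(K)>0$. Moreover, $I_n'$ contains $\pi(z)$ and shrinks to it, so $I_n'\subset O$ for large $n$.

Choose such an $n$ for every $z$. By the Vitali covering lemma, a disjoint subfamily of the chosen curves $I_n$ has total length at least $|S|/5$. The corresponding curves $I_n'$ are disjoint because $\pi$ is strictly increasing. This proves \eqref{holonomy}.

\smallskip
\textit{Step iv) Conclusion.}
Let $\varphi$ be continuous on $\T^2$ and let $\varphi^+=\limsup_n\frac1n\sum_{j<n}\varphi\circ P^j$. This function is invariant, and $\varphi^+(\pi(x))=\varphi^+(x)$ by \eqref{shadow}. Suppose that it is not constant almost everywhere. Then, for some $\alpha$, both $E=\{\varphi^+>\alpha\}$ and its complement have positive measure.

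By Step ii) and a lattice translation, there are curves $\gamma,\gamma'$ as in Step iii) with
\[
|\gamma\setminus E|<\tfrac14,\qquad|\gamma'\cap E|<\tfrac14c_0 .
\]
By \eqref{good} the set $S=\Gamma\cap E$ has measure at least $\frac14$, and $\pi(S)\subset\gamma'\cap E$. This contradicts \eqref{holonomy}. Hence the Birkhoff averages of every continuous function converge almost everywhere to a constant, and $P$ is ergodic. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Proposition \ref{stable}.}
Let $u=u_*+v$ and let $(a,b,c)$ be the components of $v$. Since $v$ vanishes on the boundary, $|a|+|c|\le C\eta_0r$ for $0\le t\le1$. For small $\eta_0$ the $t$-component of $u$ is therefore positive in $\Omega$. Dividing $u$ by this component, we obtain a field $\partial_t+Z(y,t)$, where $Z(\cdot,t)$ is a vector field on $\T^2\setminus\{0\}$.

We estimate $Z$ in the flat metric of $\T^2$ for $0\le t\le1$. On $\{r\ge\frac18\}$ its $C^1$ norm is at most $C\eta_0$. For $r\le\frac14$ we have, in terms of the unit vectors $e_r$ and $e_\theta$,
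\begin{equation}\label{Z}
Z=\frac{1}{1+a/r}\Big(\frac br\,e_r+c\,e_\theta\Big).
\end{equation}
The flat gradient is $\nabla_y=e_r\partial_r+r^{-1}e_\theta\partial_\theta$. The definition of $\nm v$ gives
\[
\Big|\frac br\Big|+|c|\le C\eta_0r,\qquad
\Big|\nabla_y\frac br\Big|+|\nabla_yc|\le C\eta_0,\qquad
\Big|\nabla_y\frac ar\Big|\le\frac{C\eta_0}r .
\]
Since $|\nabla_ye_r|+|\nabla_ye_\theta|\le C/r$, it follows that
\[
|Z|\le C\eta_0r,\qquad|\nabla_yZ|\le C\eta_0 .
\]
Setting $Z(0,t)=0$, we thus obtain a field with Lipschitz constant $C\eta_0$ on all of $\T^2$. Furthermore, $a,b,c$ are of class $C^{1,1/2}$ in $(r,\theta,t)$. Hence \eqref{Z} shows, with room to spare, that the $C^{1/2}$ seminorm of $\nabla_yZ(\cdot,t)$ on $\{r\ge s\}$ is at most $C(v)s^{-6}$.

Let $\phi_t$ be the flow of $Z$ with $\phi_0=\mathrm{id}$, and put $P=A\circ\phi_1$. The flow fixes $0$, and $r(\phi_t(y))$ is comparable to $r(y)$ for $0\le t\le1$. Gronwall's inequality, applied to the flow and to its variational equation, shows that $P$ satisfies (i) and (ii) of Proposition \ref{maps} if $\eta_0$ is small.

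The map $(y,t)\mapsto(\phi_t(y),t)$ is a $C^1$ diffeomorphism of $(\T^2\setminus\{0\})\times\R$. In the coordinates which it defines, the identification in \eqref{quotient} becomes $(y,t+1)\sim(Py,t)$. The vector-valued measure $u\,dx$ becomes $w\,\partial_t\,dy\,dt$, where $w$ is continuous and positive, and $w(\cdot,0)=1+O(\eta_0)$.

Now let $\rho\in L^\infty(\Omega)$ satisfy $\dv(\rho u)=0$. Testing with compactly supported $C^1$ functions, we see that the equations $\dv u=0$ and $\dv(\rho u)=0$ become $\partial_tw=0$ and $\partial_t(w\rho)=0$. So $w$ and $\rho$ depend on $y$ only. Because of the identification, $P$ preserves the measure $\mu=w\,dy$, and $\rho\circ P=\rho$ almost everywhere. By Proposition \ref{maps}, $\rho$ is constant. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Proposition \ref{force}.}
Let $F=-\Delta u_*$, so that $u_*=\St F$. Fix $\chi\in C_c^\infty([0,\infty))$ with $\chi=1$ near $0$, and put
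\[
f_0=(1-\chi(d/s))F .
\]
For small $s>0$ this field belongs to $C_c^\infty(\Omega;\R^3)$. By Lemma \ref{cutoff} we can fix $s$ such that $\nm{\St f_0-u_*}\le\eta_0/2$. By Lemma \ref{weighted} we have $\St G\in C^{1,1/2}(\overline\Omega)$, and $\nm{\St G}\le\eta_0/2$ if $\kappa_0$ is small. The claim follows from Proposition \ref{stable}. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.}
We may assume that $M^2\kappa\le1$. The constants $C$ depend only on $\Omega$ and $f_0$. In both cases $\|\rho f+g\|_\infty\le CM\varepsilon$.

\smallskip
\textit{Step i) Regularity.}
Since $\dv(\rho u)=0$, we have $\dv(\rho u\otimes u)=\rho u\cdot\nabla u\in L^{3/2}$, and
\begin{equation}\label{fixed}
u=\St(\rho f+g-\rho u\cdot\nabla u).
\end{equation}
As $|u|^2\in W_0^{1,3/2}$ and $\rho u\in L^3$, we also have $\int_\Omega\rho u\cdot\nabla|u|^2=0$. Testing the momentum equation with $u$ therefore gives $\|\nabla u\|_2\le CM\varepsilon$.

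We now apply \eqref{Cattabriga} to \eqref{fixed} with $q=\frac32,2,6,24$ in turn. At each stage, Sobolev's inequality and the previous stage give $\|\rho u\cdot\nabla u\|_q\le CM(M\varepsilon)^2\le CM\varepsilon$. Hence
\begin{equation}\label{Holder}
\|u\|_{C^{1,7/8}(\overline\Omega)}\le C\|u\|_{W^{2,24}}\le CM\varepsilon .
\end{equation}

\smallskip
\textit{Step ii) The convective term.}
Near the boundary let $n=\nabla d$, and let $\nabla_\tau$ denote differentiation orthogonal to $n$. On $\partial\Omega$ we have $u=0$ and $\nabla_\tau u=0$. Because $\dv u=0$, we also have $n\cdot\partial_nu=0$ there. Thus \eqref{Holder} implies
\[
|u|\le CM\varepsilon d,\qquad|\nabla_\tau u|\le CM\varepsilon d^{7/8},\qquad|u\cdot n|\le CM\varepsilon d^{15/8}.
\]
It follows that $|u\cdot\nabla u|\le CM^2\varepsilon^2d^{15/8}$ in $\Omega$. Since $d^{-1/8}\in L^6(\Omega)$,
\[
\|d^{-2}\rho u\cdot\nabla u\|_6\le CM^3\varepsilon^2 .
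\]

\smallskip
\textit{Step iii) Conclusion.}
By \eqref{fixed} we have $u/\varepsilon=\St(f_0+G)$, where
\[
G=(\rho-1)f_0+\rho h-\varepsilon^{-1}\rho u\cdot\nabla u\quad\text{in case (a)},\qquad
G=h-\varepsilon^{-1}\rho u\cdot\nabla u\quad\text{in case (b)}.
\]
The function $d^{-2}f_0$ is bounded, and in case (a) we have $\|\rho-1\|_6\le M^{5/6}\kappa^{1/6}$. In both cases, therefore,
\[
\|d^{-2}G\|_6\le C\big(M^{5/6}\kappa^{1/6}+M^3\kappa\big).
\]
For small $\kappa$ this is at most $\kappa_0$. Then $u$ is ergodic by Proposition \ref{force}, and the equation $\dv(\rho u)=0$ shows that $\rho$ is constant. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{periodic}.}
Katok \cite{Katok} constructed an ergodic, area-preserving $C^\infty$ diffeomorphism $\Psi$ of the closed disc which is the identity on the boundary. By Smale's theorem \cite{Smale} and Moser's theorem for manifolds with boundary \cite{Banyaga}, $\Psi$ is joined to the identity by a smooth path of area-preserving diffeomorphisms which fix the boundary pointwise. We parametrize the path over $[0,1]$ so that it is constant near both ends. Its velocity field then extends to a smooth, $1$-periodic, divergence-free field $U_1$ which vanishes on $\partial\Omega$. Put
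\[
U(x,t)=T^{-1}U_1(x,t/T),\qquad f=\partial_tU+U\cdot\nabla U,\qquad g=-\Delta U .
\]
The flow of $U$ over one period is $\Psi$, and $|\nabla U|\le C/T$.

Let $(\rho,u)$ be a $T$-periodic weak solution with $\rho\le M$. By approximation in $C^1(\R/T\Z;H^1_0)$, we may test the momentum equation with $U$ and the continuity equation with $|U|^2/2$. With all integrals taken over $\Omega\times(0,T)$, this gives
\begin{align*}
\iint\nabla u:\nabla U-\iint\rho u\cdot(\partial_tU+u\cdot\nabla U)&=\iint(\rho f+g)\cdot U,\\
\iint\rho U\cdot(\partial_tU+u\cdot\nabla U)&=0 .
\end{align*}
We subtract both identities from \eqref{energy} and insert the definitions of $f$ and $g$. For $w=u-U$, Poincar\'e's inequality then yields
\[
\iint|\nabla w|^2\le-\iint\rho\,w\cdot(w\cdot\nabla U)\le\frac{CM}T\iint|\nabla w|^2 .
\]
Hence $u=U$ if $T>CM$. The density is then transported by the smooth flow of $U$. By periodicity $\rho(\cdot,0)$ is invariant under $\Psi$, and so $\rho$ is constant. \hfill$\Box$

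\section{Appendix}
Here we prove the two estimates used for Proposition \ref{force}. The first treats forces which are rough but small near the wall.

\begin{lemma}\label{weighted}
If $d^{-2}F\in L^6(\Omega)$, then $\St F\in C^{1,1/2}(\overline\Omega)$ and $\nm{\St F}\le C\|d^{-2}F\|_6$.
\end{lemma}

\begin{proof}
We normalize $\|d^{-2}F\|_6=1$. By \eqref{Cattabriga}, $\St F$ is bounded in $W^{2,6}\subset C^{1,1/2}(\overline\Omega)$. It remains to bound $W(\St F;x)$ at points $x=(r,\theta,t)$ with $r$ small.

Let $x_0=(0,\theta,t)$. The segment $\ell_x$ lies in $B_{R_0}(x_0)$, where $R_0=Cr\le R_*$. Put $R_k=2^kR_0$. We write $F$ as a finite sum $\sum_{k\ge0}F_k$, where $F_0$ is the restriction of $F$ to $\Omega_{4R_0}$ and $F_k$, $k\ge1$, is its restriction to $\Omega_{4R_k}\setminus\Omega_{2R_k}$. Only indices with $R_k\le C$ occur. Since $d\le4R_k$ on the support of $F_k$, the fields $v_k=\St F_k$ satisfy
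\[
\|F_k\|_6\le CR_k^2,\qquad\|\nabla v_k\|_2\le C\|F_k\|_{6/5}\le CR_k^2\|F_k\|_6\le CR_k^4 .
\]
By \eqref{local1} and the boundary condition, $|v_0|+|\nabla v_0|\le Cr^{5/2}$ on $\Omega_{R_0}$. Hence $W(v_0;x)\le Cr^{1/2}$.

For $k\ge1$ we apply \eqref{local2} with $R=\min\{R_k,R_*\}$. It bounds the $C^3$ norm of $v_k$ near $\ell_x$ by $CR_k^{1/2}$, and Lemma \ref{segment} gives $W(v_k;x)\le CR_k^{1/2}$. The sum over $k$ is bounded independently of $x$.
\end{proof}

The second estimate treats forces which are concentrated at the wall but smooth along it.

\begin{lemma}\label{cutoff}
Let $F\in C^\infty(\overline\Omega;\R^3)$ and $\chi\in C_c^\infty([0,\infty))$, and put $F_s=\chi(d/s)F$. Then $\nm{\St F_s}\le Cs^{1/6}$ for small $s>0$.
\end{lemma}

\begin{proof}
Let $X_1,X_2$ be smooth vector fields on $\overline\Omega$ which are tangent to $\partial\Omega$. We let them act on Cartesian components. Since $|X_id|+|X_1X_2d|\le Cd$ near the boundary, the functions $F_s$, $X_iF_s$ and $X_1X_2F_s$ are bounded independently of $s$. Their supports have measure at most $Cs$, so their $L^6$ norms are at most $Cs^{1/6}$.

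Let $v=\St F_s$ and let $p$ be the pressure with mean zero. Both are smooth on $\overline\Omega$, and $\|v\|_{W^{2,6}}+\|p\|_{W^{1,6}}\le Cs^{1/6}$. The field $X_iv$ vanishes on $\partial\Omega$ and satisfies
\[
-\Delta X_iv+\nabla X_ip=X_iF_s-[\Delta,X_i]v+[\nabla,X_i]p,\qquad\dv X_iv=[\dv,X_i]v .
\]
The three commutators have orders two, one and one. Hence \eqref{Cattabriga} gives
\[
\|X_iv\|_{W^{2,6}}+\|X_ip\|_{W^{1,6}}\le Cs^{1/6}.
\]
For $D=\Delta,\nabla,\dv$ we have
\[
[D,X_1X_2]=[D,X_1]X_2+[D,X_2]X_1+[X_1,[D,X_2]],
\]
where each commutator on the right has at most the order of $D$. The same argument therefore gives $\|X_1X_2v\|_{W^{2,6}}\le Cs^{1/6}$.

By Sobolev's inequality, the $C^1$ norms of $v$, $X_iv$ and $X_1X_2v$ are at most $Cs^{1/6}$. Locally, $\partial_\theta$ and $\partial_t$ are restrictions of fields such as $X_1$ and $X_2$. The claim now follows from Lemma \ref{segment}.
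\end{proof}

\end{document}
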